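\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\arabic*),leftmargin=*}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\uw}{\underline{w}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\title{Densities and exact nesting conditions\\ for nested Archimedean copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Density formulas for nested Archimedean copulas have so far assumed smooth generators and a sufficient nesting condition. We remove both assumptions. For every tree and arbitrary generators we obtain the density of the absolutely continuous part and a criterion for absolute continuity. For strict generators we obtain a necessary and sufficient condition for the construction to be a copula. We also determine which generators can be nested in all dimensions. In this sense, McNeil's condition is necessary precisely for root generators that decay more slowly than every exponential. For two levels and fixed dimensions, validity reduces to one univariate condition per child for all standard root families, and for every completely monotone root if the children have dimension at most five. In dimension six no such reduction exists. Exact parameter ranges and a fast evaluation of the density are given.
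\end{abstract}

\paragraph{Keywords} Nested Archimedean copulas, nesting condition, $d$-monotone functions, Lebesgue decomposition.
\paragraph{MSC2020} 62H05, 60E05, 26A48, 65C60.

\section{Introduction}
Hierarchical models allow the dependence inside a group of variables to differ from the dependence across groups. Nested Archimedean copulas are a standard example. With two levels and $m\ge2$ children they take the form
\begin{align}
C(\bm u)=C_0(C_1(\bm u_1),\dots,C_m(\bm u_m)),\qquad
C_s(\bm u_s)=\psi_s\biggl(\,\sum_{j=1}^{d_s}\psi_s^{-1}(u_{sj})\biggr),\label{nac}
\end{align}
where the root $C_0$ is Archimedean with generator $\psi_0$. Repeating the construction gives further levels. Not every choice of generators leads to a copula. The usual guarantee is the \emph{sufficient nesting condition} of Joe (1997) and McNeil (2008): all generators are completely monotone, and each $g_s=\psi_0^{-1}\circ\psi_s$ has a completely monotone derivative.

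Likelihood methods require the density. Under the sufficient nesting condition, Hofert and Pham (2013, Theorem 3.3) expressed the density of \eqref{nac} through Bell polynomials. They also treated three levels and outlined the pattern beyond. Yang and Li (2026) gave the recursion for arbitrary trees with smooth generators, together with a polynomial-time algorithm. The nesting condition has been relaxed to sufficient conditions of finite order by Ressel (2014) and Rezapour (2015); see also Mai (2019). G\'orecki et al.\ (2017, Section 3) record that no necessary and sufficient condition is known, and we are not aware of a later one. Without nesting, both validity and the existence of a density were settled by McNeil and Ne\v slehov\'a (2009). Our aim is to do the same for nested copulas.

Section \ref{sec.nac} fixes the notation. Section \ref{sec.dens} contains the density theorem, which holds for every nested Archimedean copula, and the characterization of validity for strict generators. This characterization involves inequalities in several variables. Section \ref{sec.cond} reduces it to univariate conditions, and shows that in fixed dimension such a reduction is not always possible. Section \ref{sec.ex} works out the standard families, and Section \ref{sec.num} lowers the cost of evaluating the density. The proofs are collected in the appendix.

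\section{Nested Archimedean copulas}\label{sec.nac}
A \emph{generator} is a continuous nonincreasing function $\psi:[0,\infty]\to[0,1]$ with $\psi(0)=1$ and $\psi(\infty)=0$ that is strictly decreasing up to its first zero $\rho$. Its inverse maps $[0,1]$ onto $[0,\rho]$. It is \emph{strict} if $\rho=\infty$.

For $n\ge2$, a function $f$ on $(0,\infty)$ is \emph{$n$-monotone} if $(-1)^kf^{(k)}\ge0$ for $0\le k\le n-2$ and $(-1)^{n-2}f^{(n-2)}$ is nonincreasing and convex. This property is preserved by sums, products and pointwise limits. A generator defines an $n$-dimensional Archimedean copula if and only if it is $n$-monotone (McNeil and Ne\v slehov\'a, 2009, Theorem 2.2). This holds for all $n$ if and only if $\psi$ belongs to the set $\Psi_\infty$ of completely monotone generators. By Bernstein's theorem, $\psi(t)=\int e^{-wt}\,dF(w)$ then holds for a distribution $F$ on $(0,\infty)$. We take its support $\supp F$ in $[0,\infty)$.

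Consider a rooted tree with leaves $1,\dots,d$. The other vertices are called \emph{forks}. Each fork has at least two children, and the root is the fork $0$. We write $\ch(v)$ for the children of $v$, $\bar v$ for its parent, and $d_v$ for the number of leaves below it, with $d_j=1$ for a leaf $j$. Each fork $v$ carries a generator $\psi_v$ with first zero $\rho_v$. Put $C_j(\bm u)=u_j$ for leaves and
\begin{align}
C_v(\bm u)=\psi_v\biggl(\,\sum_{s\in\ch(v)}\psi_v^{-1}(C_s(\bm u))\biggr),\qquad g_v=\psi_{\bar v}^{-1}\circ\psi_v\quad(v\neq0),\label{tree}
\end{align}
for forks. Let $C$ be the function obtained at the root. It is continuous and grounded and has uniform margins. If it is a copula, it is called a \emph{nested Archimedean copula}. Setting $u_j=1$ deletes the leaf $j$, and a fork left with one child disappears. Hence all margins of $C$ of dimension at least two are again of the form \eqref{tree}.

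\section{Densities for arbitrary nested Archimedean copulas}\label{sec.dens}
\subsection{The basic idea}
We use the coordinates $x_j=\psi_{\bar j}^{-1}(u_j)$. For a leaf $j$ and a fork $v$ let
\begin{align*}
y_j=x_j,\qquad t_v=\sum_{s\in\ch(v)}y_s,\qquad y_v=g_v(t_v),
\end{align*}
so that $C(\bm u)=S(\bm x)$ with $S=\psi_0(t_0)$. The natural domains are the open sets
\begin{align*}
Y_j=(0,\rho_{\bar j}),\qquad X_v=\prod_{s\in\ch(v)}Y_s,\qquad Y_v=\{\bm x\in X_v:t_v<\rho_v\}.
\end{align*}
Thus $X_0$ corresponds to those $\bm u\in(0,1)^d$ with $C_s(\bm u)>0$ for all $s\in\ch(0)$. For strict generators, $X_0=(0,\infty)^d$.

Let $B_{n,k}$ be the Bell polynomials, so that Fa\`a di Bruno's formula reads $(f\circ g)^{(n)}=\sum_{k=1}^nf^{(k)}(g)B_{n,k}(g',\dots,g^{(n-k+1)})$. Starting from $a_{j,1}=1$ at the leaves, define
\begin{align}
\sum_{k=1}^{d_v}b_{v,k}z^k=\prod_{s\in\ch(v)}\sum_{k=1}^{d_s}a_{s,k}z^k,\qquad
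a_{v,k}=\sum_{i=k}^{d_v}b_{v,i}B_{i,k}\bigl(g_v'(t_v),\dots,g_v^{(i-k+1)}(t_v)\bigr),\label{rec}
\end{align}
and
\begin{align}
\phi(\bm x)=(-1)^d\sum_{k=1}^db_{0,k}\,\psi_0^{(k)}(t_0),\qquad
c(\bm u)=\phi(\bm x)\prod_{j=1}^d\bigl|(\psi_{\bar j}^{-1})'(u_j)\bigr|,\label{dens}
\end{align}
with $c(\bm u)=0$ where $C(\bm u)=0$. This is the recursion of Hofert and Pham (2013) and Yang and Li (2026). For smooth generators, $c$ is the mixed derivative of $C$.

In general there are three difficulties. First, \eqref{dens} uses $d_v$ derivatives of $\psi_v$, even if $v$ has only two children. Second, the highest derivatives may be measures, which have to be composed and multiplied. Third, the resulting singular terms must be located and their signs determined.

\subsection{The tools needed: derivatives that are measures}
For an open set $U$ and a multi-index $\bm n$, let $\M^{\bm n}(U)$ be the set of continuous functions on $U$ whose distributional derivatives of all orders $\bm k\le\bm n$ (componentwise) are signed Radon measures. Membership is a local property.

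For $f\in\M^n$ on an interval and $n\ge2$, the functions $f,\dots,f^{(n-2)}$ are locally Lipschitz and $f^{(n-1)}$ is locally of bounded variation. We take $f^{(n-1)}$ right-continuous and write $f^{(n)}$ for its derivative, which exists almost everywhere. The distributional derivative is $D^nf=f^{(n)}dt+D^n_{\mathrm{sing}}f$.

\begin{lemma}\label{lem.inv}
\leavevmode
\begin{enumerate}
\item Let $n\ge2$ and let $g\in\M^n(I)$ be a locally bi-Lipschitz bijection between open intervals $I$ and $J$. Then $g^{-1}\in\M^n(J)$. If $f\in\M^{(n,\bm k)}(J\times V)$, then $(t,\bm z)\mapsto f(g(t),\bm z)$ belongs to $\M^{(n,\bm k)}(I\times V)$. The variable $\bm z$ may be absent.
\item If $f(y_1+\dots+y_m,\bm z)$ belongs to $\M^{(n_1,\dots,n_m,\bm k)}$ near a point, then $f$ belongs to $\M^{(n_1+\dots+n_m,\bm k)}$ near the corresponding point.
\end{enumerate}
\end{lemma}

The regularity that we need is
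\begin{align}
\psi_v\ \text{is convex and}\ \psi_v\in\M^{d_v}(0,\infty)\ \text{for every fork}\ v.\tag{R}\label{R}
\end{align}
Under \eqref{R}, Lemma \ref{lem.inv} gives $g_v\in\M^{d_v}(0,\rho_v)$. The functions $t_v$ and $y_v$ are locally Lipschitz and increase in each coordinate below $v$, with slopes locally bounded away from zero. Preimages of null sets under them are therefore null sets, and $c$ is defined almost everywhere. The top coefficients $a_{v,d_v}$ and $b_{v,d_v}$ are products of first derivatives of the $g_s$, so they are locally bounded above and below by positive constants.

\begin{lemma}\label{lem.lift}
Assume \eqref{R}. For each fork $v$ there are Radon measures $\pi_v(t,\cdot)\ge0$ on $X_v$, $t\in(0,\infty)$, with the following properties.
\begin{enumerate}
\item For $\chi\in C_c(X_v)$, the function $t\mapsto\int\chi\,d\pi_v(t,\cdot)$ is a continuous density of the image of $\chi\,b_{v,d_v}d\bm x$ under $t_v$.
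\item $\pi_v(t,\cdot)$ is carried by $\{t_v=t\}$, and it is non-zero if $t\le\rho_v$.
\item $\pi_v(t,\cdot)$ does not charge Lebesgue null sets that depend only on the coordinates below one child of $v$.
\end{enumerate}
\end{lemma}

The \emph{lift} of a signed Radon measure $\sigma$ on an interval is $\sigma^{[v]}=\int\pi_v(t,\cdot)\,\sigma(dt)$. The lift of $f(t)\,dt$ is $f(t_v)\,b_{v,d_v}d\bm x$. Let
\begin{align*}
\sigma_v=(-1)^{d_v}D^{d_v}_{\mathrm{sing}}\psi_v,\qquad
\tau_v=\bigl(|(\psi_{\bar v}^{-1})'\circ\psi_v|\,\sigma_v\bigr)^{[v]}\ \text{on}\ Y_v\quad(v\ne0).
\end{align*}
An \emph{antichain} is a set $A$ of non-root forks none of which lies below another. Keeping one leaf below each $v\in A$, and all other leaves, gives a margin of $C$. Let $\phi_A$ be the function $\phi$ of this margin. Its arguments are $\bm y_A=(y_v)_{v\in A}$ and the vector $\bm x'$ of the remaining coordinates. In particular, $\phi_\emptyset=\phi$.

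\begin{proposition}\label{prop.dec}
Under \eqref{R}, the following identity of distributions holds on $X_0$, the sum being over all antichains including the empty one:
\begin{align}
(-1)^d\partial_1\cdots\partial_dS=\sigma_0^{[0]}+\sum_A\phi_A(\bm y_A,\bm x')\,\Bigl(\,\bigotimes_{v\in A}\tau_v\otimes d\bm x'\Bigr).\label{dec}
\end{align}
\end{proposition}

\subsection{The main result}
\begin{theorem}\label{thm.main}
Let $C$ be given by \eqref{tree}, for an arbitrary tree and arbitrary generators. If $C$ is a copula, then:
\begin{enumerate}
\item Condition \eqref{R} holds, and $\sigma_v\ge0$ for every fork $v$.
\item The absolutely continuous part of $C$ has the density $c$ in \eqref{dens}.
\item $C$ is absolutely continuous if and only if $\psi_v^{(d_v-1)}$ is locally absolutely continuous on $(0,\infty)$ for every fork $v$.
\end{enumerate}
Moreover:
\begin{enumerate}[resume]
\item If all generators are strict, then $C$ is a copula if and only if \eqref{R} holds, all $\sigma_v$ are nonnegative, and $c\ge0$ almost everywhere for $C$ and for each of its margins. If all $\sigma_v$ vanish, the inequality for $C$ alone suffices.
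\end{enumerate}
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item For trees with one fork, these statements are due to McNeil and Ne\v slehov\'a (2009); Kasper et al.\ (2022) give finer results on the singular part. For strict generators, \eqref{dec} describes the whole distribution of $C$.
\item The smoothness of $\psi_v$ is dictated by the number of leaves below $v$, not by the number of its children. For example, the Clayton generator $(1-t)_+^{-1/\theta}$, $\theta<0$, lies in $\M^n(0,\infty)$ if and only if $\theta\ge-1/(n-1)$. It can therefore be used at $v$ only if $\theta\ge-1/(d_v-1)$, however strongly dependent the children are.
\item We prove sufficiency in Part (4) only for strict generators. Parts (1)--(3) do not need strictness.
\end{enumerate}
\end{remark}

\section{Exact nesting conditions}\label{sec.cond}
\subsection{Fixed dimensions}
Let $\psi_0\in\Psi_\infty$ have mixing distribution $F_0$, and put
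\begin{align*}
\uw=\min\supp F_0=\lim_{t\to\infty}\frac{-\log\psi_0(t)}{t}.
\end{align*}
We consider $C=C_0(C_1(\bm u_1),\dots,C_m(\bm u_m))$, $m\ge2$, where the children $C_s$ may now be arbitrary copulas of dimensions $d_s\ge1$. In particular, they may be nested themselves. Let
\begin{align*}
H_s=\exp(-\psi_0^{-1}(C_s)),\qquad W_s=\{w>0:H_s^w\ \text{is a distribution function}\}.
\end{align*}
The representation
\begin{align}
C(\bm u)=\int\prod_{s=1}^mH_s(\bm u_s)^w\,dF_0(w)\label{mix}
\end{align}
underlies the constructions of Marshall and Olkin (1988), Joe and Hu (1996) and McNeil (2008). Cossette et al.\ (2017) use integer-valued mixing variables to avoid the sufficient nesting condition. The sufficiency statements below rest on the same representation. The new point is necessity.

\begin{theorem}\label{thm.fixed}
\leavevmode
\begin{enumerate}
\item If $C$ is a copula, then for every $s$,
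\begin{align}
\uw\in W_s\quad\text{if}\ \uw>0,\qquad W_s=(0,\infty)\quad\text{if}\ \uw=0.\tag{N}\label{N}
\end{align}
\item $C$ is a copula, and remains one when any number of univariate arguments is added to $C_0$, if and only if $\supp F_0\setminus\{0\}\subseteq W_s$ for every $s$.
\item Condition \eqref{N} is necessary and sufficient for $C$ to be a copula in each of the following cases: (a) $\uw=0$; (b) $\supp F_0\subseteq\uw\IN$; (c) all children are Archimedean of dimension at most five.
\item If $C_s$ is Archimedean and $d_s\ge2$, then $w\in W_s$ if and only if $\exp(-wg_s)$ is $d_s$-monotone. If, in addition, $\psi_s$ is strict and $d_s$ times differentiable, then $W_s=(0,\infty)$ if and only if $(-1)^{k-1}g_s^{(k)}\ge0$ for $1\le k\le d_s$.
\end{enumerate}
\end{theorem}

So for $\uw=0$ the finite-order condition on $g_s$ used in the literature is exact. Case (c) depends on the following fact. Powers of multiply monotone functions were studied by Lorch and Newman (1983) and van Haeringen (1996), and we claim no novelty for it. A proof is included.

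\begin{lemma}\label{lem.pow}
If $h$ is an $n$-monotone generator, $2\le n\le5$, and $\alpha\ge1$, then $h^\alpha$ is $n$-monotone. For $n=6$ this is false.
\end{lemma}

One would like a criterion that inspects only the triples $(\psi_0,\psi_s,d_s)$ and is exact for all roots and all dimensions. There is none, and the bound five in case (c) is sharp.

\begin{proposition}\label{prop.no}
There are $\psi_0\in\Psi_\infty$ and a generator $\psi_1$ such that, for $n=6$, the function $C_0(u_{01},\dots,u_{0l},C_1(u_1,\dots,u_n))$ is a copula for $l=1$ but not for large $l$. For sufficiently large $n$, there is such an example with $\psi_1\in\Psi_\infty$.
\end{proposition}

\subsection{All dimensions}
Call a tree with generators \emph{extendible} if \eqref{tree} is a copula whenever any numbers of further leaves are attached to its forks. The sufficient nesting condition implies extendibility. For this notion there is an exact criterion that treats each edge separately. We write $F_v$ for the mixing distribution of $\psi_v\in\Psi_\infty$.

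\begin{theorem}\label{thm.all}
\leavevmode
\begin{enumerate}
\item A tree is extendible if and only if all its generators lie in $\Psi_\infty$ and, for every fork $v\ne0$,
\begin{align}
\exp(-wg_v)\ \text{is completely monotone for all}\ w\in\supp F_{\bar v}\setminus\{0\}.\label{E}
\end{align}
\item Let $\psi_0\in\Psi_\infty$. If $\uw=0$, a tree with root $\psi_0$ is extendible if and only if the sufficient nesting condition holds on all its edges. If $\uw>0$, there is an extendible tree with root $\psi_0$ that violates the sufficient nesting condition.
\end{enumerate}
\end{theorem}

\section{Example families and transformations}\label{sec.ex}
We write A, C, F, G, J for the families of Ali--Mikhail--Haq, Clayton, Frank, Gumbel and Joe, and we exclude independence. The Clayton and Gumbel generators are $(1+t)^{-1/\theta}$, $\theta>0$, and $\exp(-t^{1/\theta})$, $\theta>1$. The other three have the form $\psi(t)=P(e^{-t})$ and $\supp F=\IN$. With $r=-(P^{-1})''/(P^{-1})'$ they are as follows.
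\begin{center}
\begin{tabular}{lllll}
\toprule
Family & Range & $P^{-1}(u)$ & $r(u)$ & $\lambda=r(0)$\\
\midrule
A & $0<\theta<1$ & $u/(1-\theta+\theta u)$ & $2\theta/(1-\theta+\theta u)$ & $2\theta/(1-\theta)$\\
F & $\theta>0$ & $(1-e^{-\theta u})/(1-e^{-\theta})$ & $\theta$ & $\theta$\\
J & $\theta>1$ & $1-(1-u)^\theta$ & $(\theta-1)/(1-u)$ & $\theta-1$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Tilted outer power families, Clayton and Gumbel roots}
Let $\psi_0(t)=\psi((a^\theta+t)^{1/\theta}-a)$ with $\psi\in\Psi_\infty$, $a\ge0$ and $\theta>1$. Since $-\log\psi$ grows at most linearly, $\uw=0$. This includes Gumbel roots, and $\uw=0$ also holds for all Clayton roots. For such roots and children with smooth strict generators, \eqref{nac} is a copula if and only if $(-1)^{k-1}g_s^{(k)}\ge0$ for all $s$ and $1\le k\le d_s$.

\subsection{Ali--Mikhail--Haq, Frank and Joe roots}
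Here \eqref{nac} is a copula if and only if $h_s=P_0^{-1}\circ\psi_s$ is $d_s$-monotone for every child with $d_s\ge2$.

If all generators belong to A, then $h_s=(1-\vartheta)z/(1-\vartheta z)$ with $z=e^{-t}$ and $\vartheta=(\theta_s-\theta_0)/(1-\theta_0)$. Thus
\begin{align*}
(-1)^nh_s^{(n)}(t)=\frac{(1-\vartheta)zE_n(\vartheta z)}{(1-\vartheta z)^{n+1}},
\end{align*}
where $E_n$ is the Eulerian polynomial, whose zeros are simple and negative. Let $-\xi_n$ be the zero closest to the origin. As all derivatives of $h_s$ vanish at infinity, the exact range is
\begin{align*}
\theta_s\ge\theta_0-(1-\theta_0)\xi_{d_s},\qquad \xi_2=1,\quad\xi_3=2-\sqrt3,\quad\xi_4=5-2\sqrt6.
\end{align*}
So in every fixed dimension a child may be less dependent than its parent.

For a bivariate child, let $\kappa=-(\psi^{-1})''/(\psi^{-1})'$. Differentiating twice shows that
\begin{align}
h_s\ \text{is convex}\iff\kappa_s\ge r_0,\qquad g_s\ \text{is concave}\iff\kappa_s\ge\kappa_0.\label{biv}
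\end{align}
We have $\kappa(u)=(1+\theta)/u$ for C and $\kappa(u)=\theta/(1-e^{-\theta u})$ for F. Hence a Frank root admits a bivariate Frank child if and only if $\theta_0\le\theta_s/(1-e^{-\theta_s})$. It admits a bivariate Clayton child if and only if $\theta_0\le1+\theta_s$. The latter enlarges the range $\theta_0/(1-e^{-\theta_0})\le1+\theta_s$ given by Hofert and Pham (2013, Section 2).

\subsection{Mixing families in all dimensions}
\begin{proposition}\label{prop.table}
A tree built from the five families is extendible if and only if each pair of a parent (parameter $\theta_0$) and a child fork (parameter $\theta_1$) satisfies the following condition. A dash means that the pair is never admissible.
\begin{center}
\begin{tabular}{cccccc}
\toprule
Parent $\backslash$ child & A & C & F & G & J\\
\midrule
A & $\theta_1\ge\theta_0$ & $\theta_1\ge1$ & $\theta_1\ge\frac{2\theta_0}{1-\theta_0}$ & $*$ & $\theta_1\ge\frac{1+\theta_0}{1-\theta_0}$\\
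C & -- & $\theta_1\ge\theta_0$ & -- & -- & --\\
F & -- & -- & $\theta_1\ge\theta_0$ & $*$ & $\theta_1\ge1+\theta_0$\\
G & -- & -- & -- & $\theta_1\ge\theta_0$ & --\\
J & -- & -- & -- & $*$ & $\theta_1\ge\theta_0$\\
\bottomrule
\end{tabular}
\end{center}
The entry $*$ means that $P_0^{-1}(\exp(-t^{1/\theta_1}))$ is completely monotone. This holds whenever $\theta_1\ge\lceil1+\lambda_0\rceil$. The unstarred conditions in rows C, G and J are necessary already in dimension three.
\end{proposition}

Sufficiency on the diagonal and for the pair (A,\,C) is known; see Hofert (2010). The other six admissible mixed pairs do not appear in the list of G\'orecki et al.\ (2017, Table 2). We have no closed form for the exact range of the three starred entries.

\section{Numerical evaluation}\label{sec.num}
The algorithm of Yang and Li (2026) spends $O(d_v^3)$ operations at each non-root fork. This amounts to $O(d^3)$ for trees of bounded depth and $O(d^4)$ for chains. The expensive step is the second formula in \eqref{rec}, which they write as
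\begin{align*}
a_{v,k}=\frac1{k!}\sum_{i=1}^{d_v}i!\,b_{v,i}\,[z^i]\,G_v(z)^k,\qquad G_v(z)=\sum_{i=1}^{d_v}g_v^{(i)}(t_v)\frac{z^i}{i!}.
\end{align*}
Applying one linear form to all powers of a truncated power series is known as power projection. Kinoshita and Li (2024, Theorem 6) solve it for $n$ powers truncated at order $n$ in $O(\mathsf M(n)\log n)$ operations, where $\mathsf M(n)=O(n\log n)$ is the cost of multiplying polynomials of degree $n$ over $\mathbb C$. The product in \eqref{rec} also costs $O(\mathsf M(d_v)\log d_v)$ if the factors are multiplied pairwise in rounds. Given the derivatives of the $g_v$ and of $\psi_0$, the sum in \eqref{dens} can therefore be evaluated in
\begin{align*}
O\Bigl(\,\sum_vd_v\log^2d_v\Bigr)
\end{align*}
arithmetic operations. Up to the logarithms, this is the number of derivatives supplied. It is $O(d\log^2d)$ for bounded depth and $O(d^2\log^2d)$ for every tree.

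The derivatives of $g_v$ can be obtained from those of the generators within the same bound, by series reversion and composition (Brent and Kung, 1978; Kinoshita and Li, 2024, Theorem 1). These are operation counts, and we make no claim about floating-point stability.

\appendix
\section{Appendix}
\begin{proof}[Proof of Lemma \ref{lem.inv}]
(1) The claims are local, so we work on compact boxes. Let $f$ and $g$ be smooth at first. For $1\le j\le n$ and $\bm l\le\bm k$,
\begin{align*}
\partial_t^j\partial_{\bm z}^{\bm l}\bigl[f(g(t),\bm z)\bigr]=\sum_{i=1}^jB_{j,i}(g',\dots,g^{(j-i+1)})\,(\partial_y^i\partial_{\bm z}^{\bm l}f)(g(t),\bm z).
\end{align*}
The derivative $g^{(n)}$ occurs only in the term $g^{(n)}(t)(\partial_y\partial_{\bm z}^{\bm l}f)(g(t),\bm z)$. The $L^1$ norms of all other terms, and of the derivatives with $j=0$, are bounded in terms of the suprema of $1/|g'|,|g'|,\dots,|g^{(n-1)}|$ and the $L^1$ norms of the derivatives of $f$ of order at most $(n,\bm k)$. The exceptional term has $L^1$ norm at most
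\begin{align*}
\|g^{(n)}\|_1\sup_y\|\partial_y\partial_{\bm z}^{\bm l}f(y,\cdot)\|_1\le K\|g^{(n)}\|_1\bigl(\|\partial_y\partial_{\bm z}^{\bm l}f\|_1+\|\partial_y^2\partial_{\bm z}^{\bm l}f\|_1\bigr),
\end{align*}
where $K$ depends only on the box. The second derivative in $y$ is available because $n\ge2$.

Now mollify general $f$ and $g$. All these bounds stay uniform, and the compositions converge uniformly. Hence the derivatives of the limit are measures. The same argument applies to $g^{-1}$, since for smooth $g$ the function $(g^{-1})^{(n)}\circ g$ is a polynomial in $1/g',g'',\dots,g^{(n)}$ that is affine in $g^{(n)}$.

(2) Use the linear coordinates $(y_1+\dots+y_m,y_2,\dots,y_m,\bm z)$. The derivative of order $(j_1,\dots,j_m,\bm l)$ in the original variables becomes $T\otimes1$, where $T$ is the derivative of $f$ of order $(j_1+\dots+j_m,\bm l)$. If $T\otimes1$ is a measure, so is $T$.
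\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.lift}]
Let $\chi=\prod_{s\in\ch(v)}\chi_s$ with $\chi_s\in C_c(Y_s)$. By the bounds on the slopes of $y_s$, the image of $\chi_sa_{s,d_s}d\bm x$ under $y_s$ has a bounded density $q_s$ with compact support. Since $b_{v,d_v}=\prod_sa_{s,d_s}$, the image of $\chi b_{v,d_v}d\bm x$ under $t_v$ has the convolution of the $q_s$ as its density. There are at least two factors, so this density is continuous.

For general $\chi$ supported in a fixed compact set, the density is bounded by a constant times $\|\chi\|_\infty$. By the Stone--Weierstrass theorem it thus has a continuous version for every $\chi\in C_c(X_v)$. Its value at $t$ is a positive linear functional of $\chi$, which defines $\pi_v(t,\cdot)$. This proves (1).

If $\supp\chi$ misses $\{t_v=t\}$, the density vanishes near $t$. Each $y_s$ takes all values in $(0,\rho_v)$, so a finite $t\le\rho_v$ equals $t_v(\bm x^\circ)$ for some $\bm x^\circ\in X_v$. Choose $\chi_s\ge0$ positive at $\bm x^\circ$. Then $q_s$ is bounded below near $y_s(\bm x^\circ)$, and the convolution is positive at $t$. This proves (2).

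Finally, fix all factors except $\chi_s$. For $\chi_s$ supported in a given compact set, the convolution is bounded by a constant times $\|\chi_s\|_1$. This gives (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.dec}]
Let $n=d_v$ for a fork $v\ne0$. Since $d_{\bar v}>n$, the derivatives of $\psi_{\bar v}^{-1}$ up to order $n-1$ are locally Lipschitz on $(0,1)$. Hence $g_v^{(n-1)}$ is the sum of $((\psi_{\bar v}^{-1})'\circ\psi_v)\psi_v^{(n-1)}$ and a locally Lipschitz function. It follows that $(D^n_{\mathrm{sing}}g_v)^{[v]}=(-1)^{n-1}\tau_v$. In the same way, for smooth $f$,
\begin{align}
D^n_{\mathrm{sing}}(f\circ g_v)=f'(g_v)\,D^n_{\mathrm{sing}}g_v,\label{sing}
\end{align}
while the pointwise derivatives of $f\circ g_v$ obey Fa\`a di Bruno's formula.

Define measures by $\hat a_{j,1}=dx_j$ for leaves and
\begin{align*}
\hat b_{v,k}=\sum_{\sum_sk_s=k}\ \bigotimes_{s\in\ch(v)}\hat a_{s,k_s},\qquad
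\hat a_{v,k}=\sum_{i=k}^{d_v}B_{i,k}(g_v'(t_v),\dots)\,\hat b_{v,i}+1_{\{k=1\}}(-1)^{d_v-1}\tau_v.
\end{align*}
The top terms are $\hat a_{v,d_v}=a_{v,d_v}d\bm x$ and $\hat b_{v,d_v}=b_{v,d_v}d\bm x$. In each summand of $\hat b_{v,d_v-1}$, at least one child contributes its top term. By Fubini's theorem, $\hat b_{v,d_v-1}$ therefore does not charge level sets of $t_v$. In particular, the definitions do not depend on the versions of $g_v^{(d_v-1)}$ and $g_v^{(d_v)}$.

Let $\partial^v$ be the mixed derivative in all coordinates below $v$. We show by induction from the leaves that
\begin{align}
\partial^v[f(t_v)]&=\sum_kf^{(k)}(t_v)\,\hat b_{v,k}+(D^{d_v}_{\mathrm{sing}}f)^{[v]}&&\text{on}\ \{t_v\in I\},\ \text{for}\ f\in\M^{d_v}(I),\label{c1}\\
\partial^v[f(y_v)]&=\sum_kf^{(k)}(y_v)\,\hat a_{v,k}&&\text{on}\ Y_v,\ \text{for smooth}\ f.\label{c2}
\end{align}
Here $I$ is an open subinterval of $(0,\infty)$. Identity \eqref{c2} is trivial for leaves. Suppose that it holds for the children of $v$. Taking tensor products gives \eqref{c1} for $f(t)=e^{\beta t}$, $\beta\in\IR$. Linear combinations of exponentials are dense in $C^{d_v}$ on compact intervals, so \eqref{c1} holds for smooth $f$.

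Now let $f_\eta$ be mollifications of $f\in\M^{d_v}(I)$. For $k\le d_v-2$, the derivatives $f_\eta^{(k)}$ converge locally uniformly. For $k=d_v-1$ they are locally bounded and converge outside a countable set, whose preimage under $t_v$ is $\hat b_{v,d_v-1}$-null. The top term is the lift of $f_\eta^{(d_v)}dt$, and it converges vaguely to the lift of $D^{d_v}f$ by Lemma \ref{lem.lift}\,(1). This proves \eqref{c1}. Applying \eqref{c1} to $f\circ g_v$ and using \eqref{sing} gives \eqref{c2}.

Finally, take $v=0$ and $f=\psi_0$ in \eqref{c1}, and expand the recursion. At each non-root fork one chooses either the Bell sum or the term with $\tau_v$. The second choice ends the expansion below $v$. It contributes for $k=1$ only, exactly as a leaf does, with $(-1)^{d_v-1}\tau_v$ in place of Lebesgue measure. The forks where it is made form an antichain $A$, and the corresponding margin has dimension $d-\sum_{v\in A}(d_v-1)$. Collecting terms and signs gives \eqref{dec}.
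\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
\emph{Regularity.} Let $C$ be a copula. Two leaves below different children of $v$ have the Archimedean copula generated by $\psi_v$. So $\psi_v$ is convex, and hence locally bi-Lipschitz on $(0,\rho_v)$.

We prove \eqref{R} by induction on $d$. For $d=2$ convexity suffices. Let $d\ge3$. For $v\ne0$, the function $C_v$ is a margin of smaller dimension, so $\psi_v\in\M^{d_v}$. One can delete a leaf in such a way that the root keeps at least two children, so $\psi_0\in\M^{d-1}$. Since $d_v<d_{\bar v}$, Lemma \ref{lem.inv}\,(1) shows that $g_v$ and $g_v^{-1}$ lie in $\M^{d_v}$ for all $v\ne0$.

The function $S$ is a survival function. Each of its mixed derivatives in distinct coordinates is therefore a measure, that is, $S\in\M^{(1,\dots,1)}(X_0)$. Fix $\bm x^\circ\in X_0$. Suppose that near $\bm x^\circ$ we have written $S$ as a function of $(y_s)_{s\in K}$ that belongs to $\M^{(d_s)_{s\in K}}$. Initially, $K$ is the set of leaves. Choose a fork $v\ne0$ with $\ch(v)\subseteq K$. The function depends on $(y_s)_{s\in\ch(v)}$ only through the sum $t_v$. By Lemma \ref{lem.inv}\,(2), these variables can be replaced by the single variable $t_v$ with order $d_v$. By Lemma \ref{lem.inv}\,(1), we may then substitute $t_v=g_v^{-1}(y_v)$. This replaces $\ch(v)$ by $v$ in $K$.

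After finitely many steps $K=\ch(0)$, and the function is $\psi_0(\sum_sy_s)$. Lemma \ref{lem.inv}\,(2) now gives $\psi_0\in\M^d$ near $t_0(\bm x^\circ)$. These points cover every finite $t\in(0,\rho_0]$, and $\psi_0$ vanishes beyond $\rho_0$. This proves \eqref{R}.

\emph{Parts (1)--(3).} Let $\nu\ge0$ be the measure on the left of \eqref{dec}. It is the law of $C$ in the coordinates $\bm x$, restricted to $X_0$. Choose null sets $N_v$ carrying $\sigma_v$, and let $Z_v=\{t_v\in N_v\}$, which is again a null set. The terms of \eqref{dec} with $A\ne\emptyset$ are carried by $Z=\bigcup_{v\ne0}Z_v$. By Lemma \ref{lem.lift}, $\sigma_0^{[0]}$ is carried by $Z_0\setminus Z$. Hence the absolutely continuous part of $\nu$ is $\phi\,d\bm x$, and the restriction of $\nu$ to $Z_0\setminus Z$ is $\sigma_0^{[0]}$.

By Lemma \ref{lem.lift}\,(2), the positive and negative parts of $\sigma_0$ have mutually singular lifts, and each lift vanishes only if that part does. Thus $\sigma_0\ge0$, and $\sigma_0=0$ if $C$ is absolutely continuous. Applying this to the margins $C_v$ proves (1) and the ``only if'' part of (3).

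The zero set of a copula is a lower set. Its interior carries no mass, and its boundary is Lebesgue null because it meets each line parallel to the diagonal at most once in $(0,1)^d$. So the absolutely continuous part does not charge the zero set. Changing variables from $\bm x$ to $\bm u$ now gives (2).

If all $\sigma_v$ vanish, then $\nu$ is absolutely continuous on $X_0$. The rest of the open cube is the union of the sets $\{C_s=0\}$, $s\in\ch(0)$. By induction each $C_s$ is absolutely continuous, so these sets carry no mass. This completes (3).

\emph{Part (4).} Necessity follows from (1) and (2), applied to $C$ and its margins. Conversely, the conditions give $\sigma_0^{[0]}\ge0$, $\tau_v\ge0$, and $\phi_A\ge0$ almost everywhere. Since the $\tau_v$ are singular, we need more: for \emph{every} $\bm y_A$, the inequality $\phi_A(\bm y_A,\bm x')\ge0$ must hold for almost every $\bm x'$.

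The only factors in $\phi_A$ that depend on $\bm y_A$ are derivatives of $\psi_0$ and of the $g_v$ for forks $v$ strictly above a member of $A$. Their order is at most the number of leaves that the margin retains below $v$, and so at most $d_v-1$. Orders up to $d_v-2$ give continuous factors. Order $d_v-1$ can occur only if exactly one member of $A$ lies below $v$. In that case some coordinate of $\bm x'$ lies below $v$ too. For fixed $\bm y_A$ and almost every $\bm x'$, the point $t_v$ then avoids the countably many discontinuities of that derivative.

Therefore, for almost every $\bm x'$, the function $\phi_A(\cdot,\bm x')$ is continuous at the given $\bm y_A$. By Fubini's theorem it is also nonnegative almost everywhere, and hence it is nonnegative at $\bm y_A$. So \eqref{dec} is a nonnegative measure on $(0,\infty)^d$. As $C$ is continuous, it gives nonnegative volume to every box in $[0,1]^d$ and is a copula. If all $\sigma_v$ vanish, only the term $A=\emptyset$ is present.
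\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.pow}]
Since products of $n$-monotone functions are $n$-monotone, we may assume $1<\alpha<2$. Replace $h$ by $\int_0^1h(t+\eta s)\chi(s)\,ds+\eta e^{-t}$, where $\chi$ is a smooth probability density supported in $(0,1)$, and let $\eta\to0$ at the end. So we may also assume that $h$ is smooth with $h'<0$. By induction on $n$, only the $n$th derivative of $h^\alpha$ has to be checked.

Let $x_k=(-1)^kh^{(k)}h^{k-1}/|h'|^k$, so that $x_0=x_1=1$. By Williamson (1956), $h(t)=\int(s-t)_+^{n-1}\gamma(ds)$ for a measure $\gamma\ge0$. The Cauchy--Schwarz inequality gives
\begin{align*}
x_{k-1}x_{k+1}\ge\frac{n-k-1}{n-k}\,x_k^2,\qquad1\le k\le n-2.
\end{align*}
By Fa\`a di Bruno's formula, $(-1)^n(h^\alpha)^{(n)}$ has the sign of $x_n+(\alpha-1)Q_n$. With $\beta=2-\alpha\in(0,1)$ and $x=x_2$, we have $Q_2=1$, $Q_3=3x-\beta>0$, and
\begin{align*}
Q_4&=4x_3+3x^2-6\beta x+\beta(\beta+1)\ge5x^2-6\beta x+\beta(\beta+1)\ge\beta-\tfrac45\beta^2>0,\\
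Q_5&=5x_4+10xx_3-\beta(10x_3+15x^2)+10\beta(\beta+1)x-\beta(\beta+1)(\beta+2).
\end{align*}
For $n=5$ the constraints are $x\ge\frac34$, $x_3\ge\frac23x^2$ and $x_4\ge x_3^2/(2x)$. Hence
\begin{align*}
\partial_\beta Q_5\le-\tfrac{65}3x^2+10(2\beta+1)x-(3\beta^2+6\beta+2)\le\tfrac1{13}(21\beta^2-18\beta-11)<0,
\end{align*}
and it suffices to take $\beta=1$. Then $Q_5\ge5x_3^2/(2x)+10(x-1)x_3-15x^2+20x-6$. This bound increases with $x_3$ in the admissible range, so
\begin{align*}
Q_5\ge\tfrac{70}9x^3-\tfrac{65}3x^2+20x-6.
\end{align*}
The cubic has derivative $\frac{10}3(7x-6)(x-1)$ and takes the values $\frac3{32}$ at $\frac34$ and $\frac19$ at $1$. It is thus positive for $x\ge\frac34$.

For $n=6$, consider the $6$-monotone function $f(t)=\frac32+(1-t)_+^5$. At $t=0+$ we find $(x_1,\dots,x_6)=(1,2,3,3,\frac32,0)$. The values of $B_{6,2},\dots,B_{6,6}$ at these arguments are $189,525,240,30,1$. As $\alpha\downarrow1$,
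\begin{align*}
Q_6\to189-525+2\cdot240-6\cdot30+24=-12.
\end{align*}
So $f^\alpha$ is not $6$-monotone for some $\alpha>1$. Now $f$ is the pointwise limit, as $\eta\to0$, of
\begin{align}
f_\eta(t)=\tfrac32e^{-\eta t}+\int_0^1(1-t-\eta s)_+^5\chi(s)\,ds.\label{feta}
\end{align}
For small $\eta$, $h=f_\eta/f_\eta(0)$ is therefore a $6$-monotone generator for which $h^\alpha$ is not $6$-monotone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fixed}]
Put $G=\psi_0^{-1}(C_s)$, a function with values in $[0,\infty]$.

(1) Set one argument outside the block $s$ equal to $\psi_0(x)$, and all other arguments outside this block equal to $1$. This shows that $K_x=\psi_0(x+G)/\psi_0(x)$ is a distribution function for each $x>0$. With $\ell=-\psi_0'/\psi_0$,
\begin{align*}
K_x=\exp\Bigl(-\int_x^{x+G}\ell(y)\,dy\Bigr).
\end{align*}
The numbers $\ell(x)$ and $-\psi_0''(x)/\psi_0'(x)$ are the means of the normalized measures $e^{-wx}dF_0(w)$ and $we^{-wx}dF_0(w)$. Both tend to $\uw$ as $x\to\infty$.

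If $\uw>0$, then $K_x\to H_s^{\uw}$ pointwise. Let $\uw=0$. Then $\ell\to0$ and $(\log\ell)'=\ell+\psi_0''/\psi_0'\to0$, so $\ell(x+y)/\ell(x)\to1$ locally uniformly in $y$. For any $w>0$ it follows that
\begin{align*}
K_x^{\lceil w/\ell(x)\rceil}\to H_s^w
\end{align*}
pointwise. Integer powers of distribution functions are distribution functions. In both cases the limit is continuous and grounded, equals $1$ at $(1,\dots,1)$, and inherits nonnegative box volumes. This proves \eqref{N}.

(2) Sufficiency follows from \eqref{mix}. For necessity, let $V_R$ denote the volume of a box $R\subseteq[0,1]^{d_s}$, and put
\begin{align*}
q(x)=V_R\bigl(\psi_0(x+G)\bigr)=\int e^{-wx}V_R(H_s^w)\,dF_0(w).
\end{align*}
With $k$ added arguments, the copula property says that all $k$th differences of $q$ have sign $(-1)^k$. Hence $q$ is completely monotone. By Bernstein's theorem and the uniqueness of Laplace transforms, $V_R(H_s^w)\ge0$ for $F_0$-almost every $w$. By continuity in $w$, this holds on $\supp F_0\setminus\{0\}$.

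(4) The function $H_s^w$ is the Archimedean function with generator $\exp(-wg_s)$, evaluated at the arguments $\exp(-w\psi_0^{-1}(u_{sj}))$. Each of these is an increasing homeomorphism of $[0,1]$. So the first claim is the theorem of McNeil and Ne\v slehov\'a quoted in Section \ref{sec.nac}. If the derivatives of $g_s$ alternate as stated, Fa\`a di Bruno's formula shows that $\exp(-wg_s)$ is $d_s$-monotone for all $w$. For the converse, divide $(-1)^k\partial_t^k\exp(-wg_s)\ge0$ by $w$ and let $w\to0$.

(3) We check that \eqref{N} implies the condition in (2). In case (a) this is immediate. In case (b) it holds because $W_s$ is closed under addition. In case (c) with $\uw>0$, apply (4) and Lemma \ref{lem.pow} to $h=\exp(-\uw g_s)$ and $\alpha=w/\uw$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.no}]
Suppose that $h$ is a smooth, strict, $n$-monotone generator, that $h^\alpha$ is not $n$-monotone for some $\alpha>1$, and that
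\begin{align}
|(h^\alpha)^{(n)}|\le K(-1)^nh^{(n)}\quad\text{on}\ (0,\infty).\label{dom}
\end{align}
Choose $\varepsilon>0$ with $\varepsilon\alpha K\le1-\varepsilon$, and let
\begin{align*}
\psi_0(t)=(1-\varepsilon)e^{-t}+\varepsilon e^{-\alpha t},\qquad\psi_1=(1-\varepsilon)h+\varepsilon h^\alpha,
\end{align*}
so that $g_1=-\log h$. For $l=1$ and $t=x_1+\dots+x_n$, we have $S=(1-\varepsilon)e^{-x}h(t)+\varepsilon e^{-\alpha x}h(t)^\alpha$. By \eqref{dom}, $(-1)^{n+1}\partial_x\partial_t^nS\ge0$, so we obtain a copula. However, $\alpha\in\supp F_0$ and $\alpha\notin W_1$. By Theorem \ref{thm.fixed}\,(2), the copula property fails for some $l$, and then for all larger $l$.

For $n=6$, take $h=f_\eta/f_\eta(0)$ from \eqref{feta}. It is smooth on $[0,\infty)$, has $h^{(6)}>0$, and is a multiple of $e^{-\eta t}$ for $t\ge1$. So \eqref{dom} holds.

For the second claim let $\alpha=\frac32$, $z=e^{-t}$, and
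\begin{align*}
h(t)=z^2\,\frac{1+q(z)}{1+q(1)},\qquad q(z)=a\Bigl(z+\delta\sum_{k\ge2}\frac{z^k}{k^2}\Bigr),\qquad0<\delta\le1.
\end{align*}
The norm $\|\sum_kc_kz^k\|=\sup_k(k+1)^2|c_k|$ is submultiplicative up to a constant, and $\|q\|\le4a$. For small $a>0$, the binomial series of $(1+q)^{3/2}$ thus converges in this norm. So $h^{3/2}$ is a power series in $z$ that starts at $z^3$ and has coefficients $O(k^{-2})$. These are dominated in absolute value by $K$ times the coefficients of $h$, for some $K$. This gives \eqref{dom} for all $n$, and it shows that $\psi_1\in\Psi_\infty$.

The coefficient of $z^3$ in $(1+q)^{3/2}$ tends to $-a^3/16$ as $\delta\to0$. For small $\delta$, the function $h^{3/2}$ is therefore not completely monotone, and so it is not $n$-monotone for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.all}]
(1) Let the tree be extendible. Its extensions have Archimedean margins with generator $\psi_v$ in every dimension, so $\psi_v\in\Psi_\infty$. They also have two-level margins with root $\psi_{\bar v}$, any number of univariate arguments, and one child $\psi_v$ of any dimension. Theorem \ref{thm.fixed}\,(2) and (4) give \eqref{E}.

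Conversely, the conditions do not involve the leaves, so it suffices to show that they make $C$ a copula. For $w\in\supp F_{\bar v}\setminus\{0\}$, let $F_v(\cdot\mid w)$ be the distribution on $(0,\infty)$ with Laplace transform $\exp(-wg_v)$. From $\psi_v=\psi_{\bar v}\circ g_v$ we get $F_v=\int F_v(\cdot\mid w)\,dF_{\bar v}(w)$. Hence $F_v(\cdot\mid w)$ is carried by $\supp F_v$ for $F_{\bar v}$-almost every $w$. It depends weakly continuously on $w$, and $\supp F_v$ is closed, so this holds for every $w\in\supp F_{\bar v}\setminus\{0\}$.

We claim that $e^{-wt_v}$ is a distribution function in $\bm u$ for all $w\in\supp F_v\setminus\{0\}$. It is the product of the functions $e^{-wy_s}$, $s\in\ch(v)$. For a leaf $s$ this factor is a univariate distribution function. For a fork $s$ it equals $\int e^{-w't_s}\,dF_s(w'\mid w)$, which is a distribution function by induction. This proves the claim. Thus $C=\int e^{-wt_0}\,dF_0(w)$ is a copula.

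(2) Let $\uw=0$, let the tree be extendible, and let $s$ be a fork in $\ch(0)$. Since $F_0$ has no atom at $0$, there are $w_k\downarrow0$ in $\supp F_0$. The functions $(1-e^{-w_kg_s})/w_k$ have completely monotone derivatives, and so does their limit $g_s$. In particular $g_s$ is concave, so $\psi_s(t)\ge\psi_0(a+bt)$ for some $a,b>0$. This forces $\min\supp F_s=0$, and we can repeat the argument down the tree. Conversely, the sufficient nesting condition implies \eqref{E}.

For $\uw>0$ we use a polynomial of the type found by L\'evy (1937). Let $Q(z)=z+z^2-\varepsilon z^3+z^4+z^5$. At $\varepsilon=0$, all coefficients of $Q^2$ in degrees $2,\dots,10$ and of $Q^3$ in degrees $3,\dots,15$ are positive. Choose $0<\varepsilon\le\min\{\uw,1/3\}$ so small that this remains true. Then all powers $Q^k$, $k\ge2$, have nonnegative coefficients. The coefficient of $z^3$ in $e^{wQ}$ is at least $w^2-w\varepsilon$. So $e^{wQ}$ has nonnegative coefficients for all $w\ge\uw$.

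Put $g(t)=t+Q(1)-Q(e^{-t})$ and $\psi_1=\psi_0\circ g$. Then $e^{-wg}$ is completely monotone for all $w\ge\uw$, so $\psi_1\in\Psi_\infty$ and \eqref{E} holds. But $g'(t)$ contains the term $-3\varepsilon e^{-3t}$ and is not completely monotone.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.table}]
By Theorem \ref{thm.all}, each edge can be treated separately. For a parent in A, F or J, the condition is that $h=P_0^{-1}\circ\psi_1$ is completely monotone. On the diagonal, and for (A,\,C) with $\theta_1\ge1$, the sufficient nesting condition holds (Hofert, 2010).

\emph{Rows C, G and J.} By Theorem \ref{thm.fixed} and \eqref{biv}, the trivariate margin requires $\kappa_1\ge\kappa_0$ in rows C and G, and $\kappa_1\ge(\theta_0-1)/(1-u)$ in row J. As $u\to0$, the function $u\kappa(u)$ equals $1+\theta$ for C, equals $1+(\theta-1)/|\log u|$ for G, and is $1+O(u)$ for A, F and J. As $u\to1$, $\kappa$ stays bounded for A, C and F, while $(1-u)\kappa(u)\to\theta-1$ for G and J. Comparing these limits gives all unstarred entries in the three rows.

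\emph{Parent A or F, child A, F or J.} Here $h(t)=p(e^{-t})$ with $p=P_0^{-1}\circ P_1$, which is analytic along $[0,1)$. By the uniqueness of Laplace transforms and Pringsheim's theorem, $h$ is completely monotone if and only if the Taylor coefficients of $p$ at $0$ are nonnegative. We have $p(0)=0$, $p'(0)>0$ and
\begin{align*}
p''=p'P_1'\,\bigl(r_1(P_1)-r_0(P_1)\bigr).
\end{align*}
Evaluating at $0$ shows that $\lambda_1\ge\lambda_0$ is necessary. This is the stated condition for the pairs (A,\,A), (A,\,F), (A,\,J), (F,\,F) and (F,\,J).

For a child in F or J, the series $r_1(P_1)$ equals $\lambda_1$ or $\lambda_1/(1-P_1)$. For a parent in A or F, the series $r_0(P_1)$ equals $\lambda_0-\lambda_0\theta_0p$ or $\lambda_0$. If $\lambda_1\ge\lambda_0$, the differential equation therefore shows by induction that all coefficients of $p$ are nonnegative.

\emph{The pairs (A,\,C), (F,\,A) and (F,\,C).} Suppose that $h$ is completely monotone and continues analytically along $(a,\infty)$. By Landau's theorem its Laplace integral converges for $\operatorname{Re}t>a$, so $|h(t)|\le h(\operatorname{Re}t)$ there.

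For a Frank parent, $(1-e^{-\theta_0})h=1-e^{-\theta_0\psi_1}$. Take $a=\log\theta_1$ for a child in A, and $a=-1$ for a child in C. On the half-plane, $\operatorname{Im}\psi_1$ is unbounded above, so it takes the value $\pi/\theta_0$. At such a point $1-e^{-\theta_0\psi_1}>1$, whereas this function is less than $1$ on $(a,\infty)$. This is a contradiction.

For (A,\,C), we have $1/h=\theta_0+(1-\theta_0)(1+t)^{1/\theta_1}$, which exceeds $\theta_0$ on $(-1,\infty)$. If $\theta_1<1$, there are points $t$ near $-1$ with $\operatorname{Re}t>-1$ at which $(1+t)^{1/\theta_1}$ has negative real part and $|1/h(t)|<\theta_0$. This is again a contradiction.

\emph{Gumbel children.} Let $k=\lceil1+\lambda_0\rceil\le\theta_1$ and $\beta=1/\theta_1$, and let $P$ belong to the Joe family with parameter $k$. By the entries in column J, $P_0^{-1}\circ P$ has nonnegative coefficients. It thus suffices to show that $P^{-1}(\psi_1(t))=1-(1-e^{-t^\beta})^k$ is completely monotone. The negative of its derivative is
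\begin{align*}
k\beta\,t^{k\beta-1}e^{-t^\beta}\Bigl(\int_0^1e^{-st^\beta}ds\Bigr)^{k-1},
\end{align*}
a product of completely monotone functions since $k\beta\le1$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Brent, R.\,P. and Kung, H.\,T. (1978). Fast algorithms for manipulating formal power series. \emph{J. ACM} 25, 581--595.
\item Cossette, H., Gadoury, S.-P., Marceau, E. and Mtalai, I. (2017). Hierarchical Archimedean copulas through multivariate compound distributions. \emph{Insurance Math. Econom.} 76, 1--13.
\item G\'orecki, J., Hofert, M. and Hole\v na, M. (2017). On structure, family and parameter estimation of hierarchical Archimedean copulas. \emph{J. Stat. Comput. Simul.} 87; arXiv:1611.09225.
\item van Haeringen, H. (1996). Completely monotonic and related functions. \emph{J. Math. Anal. Appl.} 204, 389--408.
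\item Hofert, M. (2010). \emph{Sampling Nested Archimedean Copulas with Applications to CDO Pricing}. PhD thesis, Universit\"at Ulm.
\item Hofert, M. and Pham, D. (2013). Densities of nested Archimedean copulas. \emph{J. Multivariate Anal.} 118, 37--52; arXiv:1204.2410.
\item Joe, H. (1997). \emph{Multivariate Models and Dependence Concepts}. Chapman \& Hall.
\item Joe, H. and Hu, T. (1996). Multivariate distributions from mixtures of max-infinitely divisible distributions. \emph{J. Multivariate Anal.} 57, 240--265.
\item Kasper, T.\,M., Dietrich, N. and Trutschnig, W. (2022). On convergence and mass distributions of multivariate Archimedean copulas and their interplay with the Williamson transform. arXiv:2210.11868.
\item Kinoshita, Y. and Li, B. (2024). Power series composition in near-linear time. arXiv:2404.05177.
\item L\'evy, P. (1937). Sur les exponentielles de polyn\^omes et sur l'arithm\'etique des produits de lois de Poisson. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54, 231--292.
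\item Lorch, L. and Newman, D.\,J. (1983). On the composition of completely monotonic functions and completely monotonic sequences and related questions. \emph{J. London Math. Soc.} 28, 31--45.
\item Mai, J.-F. (2019). Simulation algorithms for hierarchical Archimedean copulas beyond the completely monotone case. \emph{Depend. Model.} 7.
\item Marshall, A.\,W. and Olkin, I. (1988). Families of multivariate distributions. \emph{J. Amer. Statist. Assoc.} 83, 834--841.
\item McNeil, A.\,J. (2008). Sampling nested Archimedean copulas. \emph{J. Stat. Comput. Simul.} 78, 567--581.
\item McNeil, A.\,J. and Ne\v slehov\'a, J. (2009). Multivariate Archimedean copulas, $d$-monotone functions and $\ell_1$-norm symmetric distributions. \emph{Ann. Statist.} 37, 3059--3097.
\item Ressel, P. (2014). Higher order monotonic functions of several variables. \emph{Positivity} 18, 257--285.
\item Rezapour, M. (2015). On the construction of nested Archimedean copulas for $d$-monotone generators. \emph{Statist. Probab. Lett.} 101, 21--32.
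\item Williamson, R.\,E. (1956). Multiply monotone functions and their Laplace transforms. \emph{Duke Math. J.} 23, 189--207.
\item Yang, C. and Li, D. (2026). Archimedean copula inference via Taylor-mode AD. arXiv:2605.23134.
\end{list}
\end{document}
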